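\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\MM}{\mathfrak M}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Kb}{\overline K}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\begin{document}

\begin{center}
{\Large\sc On the Mellin transform over a $p$-adic field.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Mellin transform of a Gauss--Manin connection splits formally at infinity into local terms, by means of series which in general diverge over $\mathbb C$. We prove that they converge $p$-adically at $s=a/n$ when $n$ is divisible by a large power of $p$, and that their values split the $(\varphi,N,G_K)$-module of the corresponding cyclic cover. This gives a formula for the local $p$-adic Galois representation of such a cover, in any dimension, at a prime dividing its degree.
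\end{abstract}

{\bf 1. Introduction.}

A stationary phase formula expresses an integral transform near infinity as a sum of terms attached to singular points. For the Fourier transform, such formulas are due to Laumon \cite{Lau} for $\ell$-adic sheaves, to Ramero \cite{Ram} on rigid analytic spaces, and to Abe and Marmora \cite{AM} for arithmetic $\mathcal D$-modules.

The Mellin transform of Loeser and Sabbah \cite{LS} turns a holonomic $\mathcal D$-module on $\mathbb G_m$ into a difference module in a variable $s$. Garc\'{\i}a L\'opez \cite{GL}, extending the local transforms of \cite{GS}, proved that its formal germ at $s=\infty$ is a sum of local terms. Over $\mathbb C$ the splitting diverges in general, which leads to Stokes structures (see \cite{Sha}). The last remark of \cite{GL} asks for a $p$-adic theory.

For a Gauss--Manin connection, the fibre of the Mellin transform at $s=a/n$ is part of the de Rham cohomology of a cyclic cover of degree $n$. Over a $p$-adic field, this cohomology carries Fontaine's $(\varphi,N,G_K)$-module which, together with the Hodge filtration, is equivalent to the $p$-adic \'etale cohomology. For $p\nmid n$ and good reduction, the Frobenius is the subject of Dwork's theory and of the Boyarsky principle (\cite{Dw}, \cite{Loe}). For $p\mid n$ the cover becomes inseparable modulo $p$. The closest earlier result we know in this case is Coleman's formula for Fermat curves (\cite{Co}, see also \cite{Kas}), where the Mellin transform has rank one. It rests on the explicit stable reduction of \cite{CM}.

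When $n$ is highly divisible by $p$, the point $a/n$ is $p$-adically close to infinity. We show that the formal isomorphism of \cite{GL} can be evaluated there, and that its value computes the $(\varphi,N,G_K)$-module, in any rank and any dimension.

To state this, let $K$ be a finite extension of $\Q_p$, let $\Sigma\subset K^\times$ be finite and non-empty, and let $V=\mathbb G_m\smallsetminus\Sigma$, with coordinate $t$. Let $Y\to V$ be smooth and projective, and let $\E$ be its Gauss--Manin connection in degree $j$. Nothing is assumed about reduction modulo $p$. For $x\in\Sigma$ put $z=t/x-1$, choose $b_x\in V(K)$ sufficiently close to $x$, and let $\Psi_x=H^j(Y_{b_x})$. Near $x$ we have
\begin{equation}\label{nf}
 \E\cong\Big(\Psi_x\otimes\OO,\ d+R_x\,\frac{dz}{z}\Big),
\end{equation}
where the eigenvalues of $R_x$ lie in $A=\frac1e\Z\cap(-1,0]$ for some $e\geqslant1$. We enlarge $K$ so that $\mu_e\subset K$. Let $\Psi_{x,\alpha}$ be the generalized eigenspaces of $R_x$ and $\nu$ its nilpotent part. If $\omega\in\Gamma(V,\E\otimes\Omega^1)$ has expansion $\sum_k m_kz^k\,dz/z$ at $x$, set
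\begin{equation}\label{xi}
 \Xi_x(\omega)(s)=\sum_k(-1)^k\,(R_x)_k\,(R_x+s+1)_k^{-1}\,m_k\ \in\ \Psi_x((1/s)),
\end{equation}
where $(T)_0=1$ and $(T)_{k+1}=(T)_k(T+k)$ for $k\in\Z$. These series realize the splitting of \cite{GL} (Proposition \ref{formal}).

Let $Y_n\to Y$ be the cover $y^n=t$. The superscript $\pr$ denotes the part of cohomology where $\mu_n$ acts through faithful characters, and $a$ always runs over the integers prime to $n$ with $0<a<n$. Consider the Fermat curve
\[
 F_x:\quad y^n=x+(b_x-x)u^e,\qquad uy\neq0,
\]
and its forms $\omega_{\alpha,a}=u^{e\alpha}y^a\,dz/z$, $\alpha\in A$. We define the local Mellin transform of level $n$ at $x$ by
\[
 \MM_n^{(x)}=\bigoplus_{\alpha,a}\Psi_{x,\alpha}\otimes\omega_{\alpha,a}\ \subset\ H^j(Y_{b_x})\otimes H^1(F_x).
\]
We will see that it inherits a $(\varphi,N,G_K)$-module from the right hand side.

{\bf Theorem: }{\it There is a $k_0$ such that, if $p^{k_0}\mid n$, the series (\ref{xi}) converge at $s=a/n$ and define a bijection
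\[
 \Xi^{(n)}:H^{j+1}(Y_n)^{\pr}\longrightarrow\bigoplus_{x\in\Sigma}\MM_n^{(x)},\qquad
 [y^a\omega]\longmapsto\sum_{x,\alpha}\Xi_x(\omega)(a/n)_\alpha\otimes\omega_{\alpha,a}.
\]
The resulting decomposition of $H^{j+1}(Y_n)^{\pr}$ is a decomposition of its $(\varphi,N,G_K)$-module. If the local monodromies of $\E$ at $\Sigma$ are finite, $\Xi^{(n)}$ is an isomorphism of $(\varphi,N,G_K)$-modules.}

For arbitrary monodromy, the last assertion holds after a correction by polynomials in $\nu$ whose coefficients do not depend on $Y$ (Theorem \ref{main}). Thus Frobenius, monodromy and inertia depend only on the germs at the singular points. The Galois representation itself need not split: the global information is the position of the Hodge filtration, and it is given by the values of (\ref{xi}).

We also prove a version for covers $y^n=f$ of an affine variety, where $f$ is a Morse function (Theorem \ref{morse}). At odd primes of good reduction it holds for every $n$ divisible by $p$. It says that the classical saddle point expansions, summed $p$-adically, diagonalize Frobenius and inertia (Corollary \ref{weil}).

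No semistable model of the cover is constructed. We show that the twisted cohomology restricts isomorphically to small annuli around the singular points, and we use that Hyodo--Kato cohomology is functorial for analytic maps.\footnote{That $\mu_{p^k}$-covers of curves acquire new components near the zeros of a logarithmic differential is the mechanism of \cite{CM} and \cite{Lep}. For $p$-adic convergence of Stirling's series and of other formal Mellin series, see \cite{Dia} and \cite{FM}. Series of the shape (\ref{xi}) are N\"orlund's factorial series.}

Throughout, $H^i$ denotes de Rham cohomology, algebraic or overconvergent, $|\cdot|$ is the $p$-adic absolute value, and radii belong to $p^{\Q}$. We write $G_K=\mathrm{Gal}(\Kb/K)$.

{\bf 2. Connections and Hyodo--Kato structures.}

We collect the facts we need from $p$-adic Hodge theory. Let $\Q_p^{\rm nr}\subset\Kb$ be the maximal unramified extension of $\Q_p$.

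\begin{Definition}
A {\it Hyodo--Kato structure} on a finite dimensional $K$-vector space $H$ is a $G_K$-stable $\Q_p^{\rm nr}$-subspace $D\subset H\otimes_K\Kb$ with $D\otimes_{\Q_p^{\rm nr}}\Kb=H\otimes_K\Kb$, together with a Frobenius-semilinear bijection $\varphi$ and a linear endomorphism $N$ of $D$. These commute with $G_K$ and satisfy $N\varphi=p\varphi N$. A $K$-linear map is a {\it $\varphi$-morphism} if it preserves $D$ and commutes with $\varphi$, and a {\it morphism} if it also commutes with $N$.
\end{Definition}

So $D$ is a $(\varphi,N,G_K)$-module in the sense of \cite{Fon}. We extend $N$ linearly to $H\otimes\Kb$. Kernels, images, duals and tensor products inherit structures, and a bijective morphism is an isomorphism. A linear map is a morphism if it becomes one when preceded by a surjective morphism or followed by an injective one. The same holds for $\varphi$-morphisms.

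\begin{Theorem}\label{hk}
Let $X$ be a smooth algebraic variety, or a smooth quasi-compact dagger variety, over $K$. Then $H^i(X)$ is finite dimensional and has a Hyodo--Kato structure, with the following properties.
\begin{enumerate}
\item If $X$ is algebraic, then $D=D_{\rm pst}\big(H^i_{\text{\rm\'et}}(X_{\Kb},\Q_p)\big)$.
\item The triple $(D,\varphi,N)$ is unchanged by finite extension of $K$.
\item Cup products and pull-backs are morphisms. This includes pull-back by a map from a dagger variety to the analytification of an algebraic variety.
\end{enumerate}
\end{Theorem}

For algebraic varieties see \cite{Bei}. The dagger theory is due to Colmez and Nizio{\l} (\cite{CN1}, and \cite[Theorem 1.3 and \S4]{CN2}); see also \cite{BGV} for its monoidal form. The compatibility of the two theories is \cite[Theorems 5.2 and 5.3]{Shao}. The projector onto the part $\pr$ is a Galois invariant idempotent of $\Q[\mu_n]$, so it is a morphism.

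{\it Weights:} Let $w$ belong to the Weil group $W_K$, so that it acts on $\Q_p^{\rm nr}$ as the $\delta$-th power of Frobenius for some $\delta\in\Z$. Then $w\varphi^{-\delta}$ is linear on $D$, and we denote by $\langle w\rangle$ its linear extension to $H\otimes\Kb$. Take $\delta<0$, and suppose that each eigenvalue of $\langle w\rangle$ is a Weil number, of complex absolute values $p^{-i\delta/2}$ for some integer $i$, its weight. Then $D$ is graded by weights. As inertia acts through a finite quotient, the grading does not depend on $w$ and is stable under $\varphi$ and $G_K$. Hence it descends to a grading of $H$. It is respected by $\varphi$-morphisms and tensor products, and $N$ lowers weights by $2$.

We will use two standard examples. If $E$ is an elliptic curve whose $j$-invariant is not integral, $H^1(E)$ has weights $0$ and $2$, and $N\neq0$. The Jacobian of a quotient of a Fermat curve has complex multiplication, hence potentially good reduction. So $H^1$ of an open subset of such a curve, for instance $H^1(F_x)$, has weights in $\{1,2\}$, and $N=0$.

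{\it Families:} Let $S$ be a smooth affine curve, or a dagger affinoid subdomain of one. Let $Y\to S$ be (the restriction of) an algebraic smooth projective family, with Gauss--Manin connections $\E^i$. Relative GAGA and the vanishing of higher coherent cohomology on $S$ (see \cite{GK}) give the Leray sequence
\begin{equation}\label{leray}
 0\longrightarrow H^1(S,\E^i)\longrightarrow H^{i+1}(Y)\longrightarrow H^0(S,\E^{i+1})\longrightarrow0 .
\end{equation}
The outer terms are the kernel and the image of restriction to finitely many fibres, one over each connected component of $S$. So they inherit Hyodo--Kato structures, compatible with pull-backs and products.

\begin{Lemma}\label{hom}
Assume $S$ is geometrically connected. Let $E\to S$ be such a family of elliptic curves, let $\LL$ be the $m$-th symmetric power of its first Gauss--Manin connection, and let $\mathcal F$ be $\LL$, $\OO$ or one of the $\E^i$. The space $\Hom(\LL,\mathcal F)$ of horizontal maps has a functorial Hyodo--Kato structure such that, for $b\in S(K)$ and any map of such curves $S'\to S$, the evaluation maps
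\[
 \Hom(\LL,\mathcal F)\otimes\LL_b\to\mathcal F_b,\qquad
 \Hom(\LL,\mathcal F)\otimes H^1(S',\LL)\to H^1(S',\mathcal F)
\]
are morphisms.
\end{Lemma}

\begin{proof}
As in \cite{Sch}, an idempotent of $\Q[\{\pm1\}^m\rtimes\mathfrak S_m]$ cuts out $\LL$ from the relative cohomology of $E^m$. So it suffices to treat $\mathcal F=\E^i$, for arbitrary $Y$. The same idempotent cuts out $\E^i\otimes\LL$ from the relative cohomology of $Y\times_SE^m$ in degree $i+m$.

The cup product is a perfect pairing on $\LL$ with values in the top relative cohomology of $E^m$. This is a trivial connection of rank one; let $T$ be its line of horizontal sections. Then $\Hom(\LL,\E^i)=H^0(S,\E^i\otimes\LL)\otimes T^\vee$, which defines the structure. Tensor either evaluation map with $T$, and compose it with the injective K\"unneth morphism into the cohomology of $Y\times E^m$ over $b$ or $S'$. Up to sign, the result is a cup product. Hence it is a morphism.
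\end{proof}

{\it Normal forms:} The connection $\E$ of the introduction is regular with rational exponents, and $\nu^{j+1}=0$ (\cite{Ka}). Over $K((z))$ it has therefore a normal form $d+R\,dz/z$, with $R$ constant and with eigenvalues in $A$. Since the exponents are rational, the gauge transformation converges $p$-adically on a punctured disc (\cite{Cl}).

This also applies to the Legendre family $E$, given by $X_2^2=X_1(X_1-1)(X_1-z)$, whose residue at $z=0$ is nilpotent and non-zero. We say that $b_x$ is sufficiently close to $x$ if $\beta=z(b_x)$ satisfies $|\beta|<|16|$, and if both normal forms hold on a punctured disc of radius greater than $|\beta|$ containing no other singular point. Evaluation at $b_x$ then identifies the space on which $R$ acts with the fibre at $b_x$, and this gives (\ref{nf}). The bound on $\beta$ ensures that the $j$-invariant of $E_{b_x}$ is not integral.

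{\bf 3. Factorial series and local Mellin transforms.}

Put $\theta=1/s$, and let $\E\otimes t^s$ denote $\E$ with the connection $\nabla_s=\nabla+s\,dt/t$. Near $x$, writing $R=R_x$, we have $\nabla_s=d+R\,dz/z+s\,dz/(1+z)$. Hence
\begin{equation}\label{rec}
 \nabla_s\big((1+z)z^kv\big)=\big(z^k(R+k)v+z^{k+1}(R+s+k+1)v\big)\frac{dz}z .
\end{equation}
Fix a norm on $\Psi_x$ and put $\kappa=\max(1,\|R\|)$. For $k\geqslant0$, the $k$-th term of (\ref{xi}) is
\[
 (-\theta)^k(R)_k\prod_{l=1}^k\big(1+\theta(R+l)\big)^{-1}m_k .
\]
On a disc $|\theta|\leqslant\varepsilon<|\beta|/\kappa$ its norm is at most $(\kappa\varepsilon)^k\|m_k\|$, which tends to zero. The finitely many terms with $k<0$ are polynomials in $s$. So (\ref{xi}) is a Laurent series in $\theta$ which converges for $|s|>\kappa/|\beta|$, and it can be summed there term by term.

Let $\M=\Gamma(V,\E)$. Its Mellin transform $\MM(\M)$ is $\M$ with $s$ acting as $-t\partial_t$ and with the difference operator $\Phi$ acting as $t$. Let $\MM(\M)_\infty=K((\theta))\otimes_{K[s]}\MM(\M)$.

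\begin{Proposition}\label{formal}
\begin{enumerate}
\item The maps $m\mapsto\Xi_x(m\,dt/t)$ give an isomorphism of difference modules $\MM(\M)_\infty\to\bigoplus_x\Psi_x((\theta))$, where $\Phi$ acts on the $x$-th summand by $v(s)\mapsto x(s+1)(R_x+s+1)^{-1}v(s+1)$.
\item For $s\in\Q$ with $|s|$ large enough, $H^0(V,\E\otimes t^s)=0$ and the maps $\omega\mapsto\Xi_x(\omega)(s)$ give a bijection $H^1(V,\E\otimes t^s)\to\bigoplus_x\Psi_x$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $Q_k(s)=(-1)^k(R)_k(R+s+1)_k^{-1}$. We have
\[
 (R+k)Q_k+(R+s+k+1)Q_{k+1}=0,
\]
so by (\ref{rec}) the map $\Xi_x$ vanishes on the image of $\nabla_s$, both formally and for $|s|$ large. Thus the maps in i) and ii) are well defined and linear. The compatibility with $\Phi$ follows from $t=x(1+z)$ and
\[
 Q_k(s)+Q_{k+1}(s)=(s+1)(R+s+1)^{-1}Q_k(s+1).
\]

If $s$ is an indeterminate, or if $|s|$ is large, no exponent of $\E\otimes t^s$ at $t=0$ is an integer, so $H^0=0$. By the index formula for regular connections \cite{De}, $H^1$ then has dimension $\#\Sigma\cdot\operatorname{rk}\E$. For indeterminate $s$, this $H^1$ is $K(s)\otimes\MM(\M)$. So in both cases the source and the target have the same dimension.

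Let $v\in\Psi_x$. Since $\mathbb G_m$ is affine, there is a global form $\omega$ whose polar part, in the trivializations (\ref{nf}), is $v\,dz/z$ at $x$ and zero at the other points of $\Sigma$. Its image is $v+O(\theta)$. Letting $v$ run through bases of the $\Psi_x$, we obtain a square matrix of convergent power series congruent to the identity modulo $\theta$. It is invertible over $K((\theta))$, and also at all sufficiently small values of $\theta$.
\end{proof}

\begin{Remark}
On the lattice $\Psi_x[[\theta]]$ we have $\Phi\equiv x$ modulo $\theta$. In the terminology of \cite{GL}, the $x$-th summand has slope zero and $x$ is its only horizontal zero. By Lemma 1 and Proposition 2 of loc.\ cit., after embedding $K$ in $\mathbb C$ the decomposition in i) is the one given by Theorem 4 there.
\end{Remark}

The next lemma shows that the values of these series compute a restriction map.

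\begin{Lemma}\label{ann}
Let $R$ be an endomorphism of a finite dimensional normed $K$-vector space $\Psi$, with eigenvalues in $\Q\cap(-1,0]$, and put $\kappa=\max(1,\|R\|)$. Let $r<1$, and let $s\in K$ satisfy $|s|>\kappa/r$. Let $B$ be the dagger annulus $r'\leqslant|z|\leqslant r$, with $r'>0$ sufficiently small.

Then $\nabla_s=d+R\,dz/z+s\,dz/(1+z)$ is injective on $\Psi\otimes\OO(B)$, and $\Psi\,dz/z$ maps bijectively onto its cokernel. A form $\omega$ on $B$ with only finitely many terms of negative degree has the same class as $\Xi(\omega)(s)\,dz/z$, where $\Xi$ is given by (\ref{xi}).
\end{Lemma}

\begin{proof}
Since $1+z$ is a unit on $B$, we write sections as $(1+z)\sum v_kz^k$. By (\ref{rec}), such a section has image $\sum m_kz^k\,dz/z$ if and only if
\begin{equation}\label{sys}
 m_k=(R+k)v_k+(R+s+k)v_{k-1}\qquad(k\in\Z).
\end{equation}
For the first two assertions it suffices to show that, given an overconvergent $(m_k)$, the equations with $k\neq0$ have a unique overconvergent solution. Those with $k>0$ involve only $v_0,v_1,\dots$, and those with $k<0$ only $v_{-1},v_{-2},\dots$

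{\it Case $k>0$.} Use the Gauss norm of a radius $\rho\geqslant r$. The operator
\[
 \sum_{k\geqslant0}v_kz^k\longmapsto\sum_{k>0}(R+s+k)v_{k-1}z^k
\]
is a bijection onto the series without constant term, and it multiplies norms by $|s|\rho>\kappa$. The other operator in (\ref{sys}) has norm at most $\kappa$. So their sum is bijective, with continuous inverse.

{\it Case $k<0$.} Here $R+k$ is invertible. Iterating (\ref{sys}) leads to
\begin{equation}\label{sol}
 v_k=\sum_{i\geqslant0}(-1)^i\prod_{l=0}^{i}(R+k-l)^{-1}\prod_{l=0}^{i-1}(R+s+k-l)\ m_{k-i}.
\end{equation}
We claim there is a constant $C\geqslant1$, depending only on $R$, such that the first product has norm at most $C^{i+1}(i-k)^C$.

Indeed, $\|(R+k)^{-1}\|$ is at most a constant times $\prod_\alpha\max(1,|\alpha+k|^{-1})^{\dim\Psi}$, where $\alpha$ runs over the eigenvalues. Only those $\alpha$ in $\Z_p$ contribute. For such an $\alpha$, at most $1+(i+1)/p^h$ of the numbers $\alpha+k-l$, $0\leqslant l\leqslant i$, are divisible by $p^h$. None is when $p^h$ exceeds a constant times $i-k$, since they are non-zero rationals with a fixed denominator. So the sum of their valuations is at most $i+1+\log_p(i-k)+O(1)$, and the claim follows.

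The second product in (\ref{sol}) has norm $|s|^i$. Take $r'<1/(C|s|)$. By overconvergence, $\|m_k\|=O(\rho^{-k})$ as $k\to-\infty$, for some $\rho<r'$. Then (\ref{sol}) converges and $\|v_k\|=O((-k)^C\rho^{-k})$, so it defines an overconvergent solution. For any overconvergent solution, the same estimate shows that the remainder after $i$ iterations tends to zero. This proves uniqueness.

The last assertion follows from (\ref{rec}) for Laurent polynomials. The general case follows from the continuity obtained for $k>0$.
\end{proof}

We now fix $x$ and drop it from the notation. Let $B$ be the annulus $r'\leqslant|z|\leqslant|\beta|$, and let $B'\to B$ be the cover $z=\beta u^e$. The point $u=1$ of $B'$ lies over $b$. Let $B_n$ and $B'_n$ be the covers of $B$ and $B'$ given by $y^n=t$, so that $B'_n$ is a subdomain of $F$. We have
\begin{equation}\label{push}
 \OO(B'_n)^{\pr}=\bigoplus_{\alpha,a}u^{e\alpha}y^a\,\OO(B),
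\end{equation}
and the connection on the summand of index $(\alpha,a)$ is $d+\alpha\,dz/z+(a/n)\,dt/t$.

Let $\LL$ be the $j$-th symmetric power of the Legendre connection. Its normal form is $(\Lambda\otimes\OO,\,d+\nu\,dz/z)$, where $\Lambda=\LL_b$ and the residue, also denoted $\nu$, is a single nilpotent Jordan block of size $j+1$.\footnote{The connection $\LL$ plays the role of the unipotent local systems in Beilinson's description of nearby cycles \cite{Bei2}. It has the advantage of coming from a smooth projective family.} We take $|n|$, and then $r'$, so small that Lemma \ref{ann} applies, for all $s=a/n$ and $\alpha\in A$, to $(\Psi,R)$, to $(K,\alpha)$ and to $(\Lambda,\alpha+\nu)$.

\begin{Proposition}\label{loc}
The space $\MM_n^{(x)}$ is a Hyodo--Kato substructure of $\Psi\otimes H^1(F)$. There are polynomials $\gamma_{\alpha,a}\in1+T\,K[T]$ and constants $\tau_{\alpha,a}\in\Kb$, depending on $x,b,e,j,n$ but not on $Y$, such that
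\[
 J:\MM_n^{(x)}\longrightarrow H^1(B_n,\E)^{\pr},\qquad
 v\otimes\omega_{\alpha,a}\longmapsto\Big[\gamma_{\alpha,a}(\nu)\,v\ y^a\frac{dz}z\Big]
\]
is a bijective $\varphi$-morphism, and $J^{-1}NJ(v\otimes\omega_{\alpha,a})=(Nv+\tau_{\alpha,a}\nu v)\otimes\omega_{\alpha,a}$.
\end{Proposition}

\begin{proof}
{\it The Fermat curve.} Let $P=H^1(B'_n)^{\pr}$. By (\ref{push}) and Lemma \ref{ann}, the $\omega_{\alpha,a}$ form a basis of $P$. The $(\alpha,a)$-part of $H^1(F)$ is the $H^1$ of a non-trivial regular connection of rank one on $\mathbb G_m\smallsetminus\{x\}$, so it has dimension one. Hence restriction is an isomorphism $H^1(F)^{\pr}\to P$. In particular, the weights of $P$ lie in $\{1,2\}$.

{\it The fibre.} Let $\mathcal H=\Hom(\LL,\E)$, computed on $B'$, with the structure of Lemma \ref{hom}. A series $\sum h_ku^k$ is horizontal if and only if $(k+eR)h_k=e\,h_k\nu$ for all $k$. Therefore
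\[
 \mathcal H=\bigoplus_{\alpha\in A}u^{-e\alpha}\Hom_{K[\nu]}(\Lambda,\Psi_\alpha).
\]
The same computation gives $\End(\LL)=K[\nu]/(\nu^{j+1})$, and shows that $\Hom(\LL,\OO)$ is a line. Evaluation at $u=1$ embeds these two spaces as substructures of $\End(\Lambda)$ and $\Lambda^\vee$.

Apply this first to the Legendre connection itself. The line $K\nu$ is the kernel of the trace on its horizontal endomorphisms, so it is a substructure of $\End(H^1(E_b))$. Having rank one, it is killed by $N$. So $\nu$ commutes with the non-zero nilpotent operator $N$ of $H^1(E_b)$, hence is proportional to it and has weight $-2$.

Passing to symmetric powers, $\nu\in\End(\LL)$ has weight $-2$. A vector $\lambda$ spanning the weight $2j$ part of $\Lambda$ generates $\Lambda$ freely over $K[\nu]/(\nu^{j+1})$. The element $\epsilon\in\Hom(\LL,\OO)$ with $\epsilon(\lambda)=1$ has weight $-2j$.

Since $\nu^{j+1}=0$ on $\Psi$, evaluation is a bijective $\varphi$-morphism
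\begin{equation}\label{ev}
 \mathcal H\otimes K\lambda\longrightarrow\Psi .
\end{equation}
Write $v\mapsto h_v\otimes\lambda$ for its inverse. For $v\in\Psi_\alpha$ we have $h_v(\nu^i\lambda)=u^{-e\alpha}\nu^iv$.

The group $\mu_e$ acts on $B'$ over $B$, hence on $\mathcal H$ by automorphisms. Through the surjective morphism $\mathcal H\otimes\Lambda\to\Psi$, it acts on $\Psi$ by automorphisms, $\zeta$ acting as $\zeta^{-e\alpha}$ on $\Psi_\alpha$. Thus $\MM_n^{(x)}=(\Psi\otimes P)^{\mu_e}$ is a substructure.

{\it The universal constants.} Let $M=H^1(B'_n,\LL)^{\pr}$. By (\ref{push}) and Lemma \ref{ann}, it is free over $K[\nu]/(\nu^{j+1})$ on the classes $\lambda\,\omega_{\alpha,a}$, and $\epsilon$ induces a bijection $M/\nu M\to P$. Both $\nu$ and $\epsilon$ span weight spaces, so they are eigenvectors of $\langle w\rangle$. By Lemma \ref{hom}, $\langle w\rangle$ preserves the filtration by the $\nu^iM\otimes\Kb$, and its eigenvalues on the $i$-th quotient are Weil numbers of weight $2j-2i+1$ or $2j-2i+2$.

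These pairs of weights are disjoint for different $i$. So, if $M^+\subset M$ is the part of weights greater than $2j$, then $M=\bigoplus_i\nu^iM^+$ and $N$ maps $M^+$ into $\nu M^+\otimes\Kb$. Let $\sigma:P\to M^+$ be the inverse of $\epsilon$. The evaluations $K\epsilon\otimes M^+\to P$ and $K\epsilon\otimes K\lambda\to K$ are bijective $\varphi$-morphisms. Hence
\begin{equation}\label{sig}
 K\lambda\otimes P\longrightarrow M,\qquad\lambda\otimes\omega\longmapsto\sigma(\omega)
\end{equation}
is a $\varphi$-morphism.

Over $K(\mu_n)$, both $\sigma$ and $N$ commute with $\mu_e\times\mu_n$, which acts on the $\omega_{\alpha,a}$ through distinct characters. So we can write
\[
 \sigma(\omega_{\alpha,a})=\gamma_{\alpha,a}(\nu)\lambda\,\omega_{\alpha,a},\qquad
 N\sigma(\omega_{\alpha,a})=\tau'_{\alpha,a}\,\nu\sigma(\omega_{\alpha,a}),
\]
with $\gamma_{\alpha,a}(0)=1$. By weights, we also have $N\lambda=\tau_0\,\nu\lambda$ for some $\tau_0\in\Kb$. Put $\tau_{\alpha,a}=\tau'_{\alpha,a}-\tau_0$. These data involve only the Legendre family, and by Lemma \ref{ann} they do not change when $r'$ decreases. So they do not depend on $Y$.

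{\it The map $J$.} By (\ref{ev}), (\ref{sig}) and Lemma \ref{hom}, the composite
\[
 \Psi\otimes P\cong\mathcal H\otimes K\lambda\otimes P\longrightarrow\mathcal H\otimes M\longrightarrow H^1(B'_n,\E)
\]
is a $\varphi$-morphism. It sends $v\otimes\omega$ to $h_v(\sigma\omega)$. For $v\in\Psi_\alpha$ and $\omega=\omega_{\alpha,a}$, the powers of $u$ cancel and we obtain the class of $\gamma_{\alpha,a}(\nu)v\,y^a\,dz/z$. So on $\MM_n^{(x)}$ this composite is $J$ followed by the pull-back from $B_n$ to $B'_n$, which is an injective morphism. Hence $J$ is a $\varphi$-morphism. It is bijective by Lemma \ref{ann}.

Finally, applying $N$ to $v=h_v(\lambda)|_{u=1}$ gives $Nh_v=h_{Nv-\tau_0\nu v}$. As $h_v\circ\nu=h_{\nu v}$, we get
\[
 N\big(h_v(\sigma\omega_{\alpha,a})\big)=h_{Nv-\tau_0\nu v}(\sigma\omega_{\alpha,a})+\tau'_{\alpha,a}\,h_{\nu v}(\sigma\omega_{\alpha,a}),
\]
which is the formula for $J^{-1}NJ$.
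\end{proof}

{\bf 4. $p$-adic stationary phase for the Mellin transform.}

The following statement contains the theorem of the introduction.

\begin{Theorem}\label{main}
There is a $k_0$ such that, whenever $p^{k_0}\mid n$, the map
\[
 \Xi^{(n)}:H^{j+1}(Y_n)^{\pr}\longrightarrow\bigoplus_{x\in\Sigma}\MM_n^{(x)}
\]
is well defined and bijective, and:
\begin{enumerate}
\item The inverse image of each $\MM_n^{(x)}$ is a Hyodo--Kato substructure.
\item Let $\gamma$ be the automorphism of the target which acts on $\Psi_{x,\alpha}\otimes\omega_{\alpha,a}$ by the operator $\gamma_{\alpha,a}(\nu)$ attached to $x$ in Proposition \ref{loc}. Then $\gamma^{-1}\circ\Xi^{(n)}$ is a $\varphi$-morphism, and it carries $N$ to $N+\tau_{\alpha,a}\nu$.
\item If the local monodromies of $\E$ at $\Sigma$ are finite, $\Xi^{(n)}$ is an isomorphism of Hyodo--Kato structures.
\end{enumerate}
\end{Theorem}

\begin{proof}
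If $k_0\geqslant1$, we have $|a/n|\geqslant|p|^{-k_0}$. Choose $k_0$ so large that Proposition \ref{formal}, ii) applies at $s=a/n$ to the Gauss--Manin connections of degrees $j$ and $j+1$, and that Proposition \ref{loc} applies at every $x$. By (\ref{leray}),
\[
 H^{j+1}(Y_n)^{\pr}=\bigoplus_aH^1(V,\E\otimes t^{a/n}).
\]
By Theorem \ref{hk}, restriction to the annuli is a morphism
\[
 \mathrm{res}:H^{j+1}(Y_n)^{\pr}\longrightarrow\bigoplus_{x\in\Sigma}H^1(B_{x,n},\E)^{\pr}.
\]
By Lemma \ref{ann}, its $x$-th component sends $[y^a\omega]$ to $[\Xi_x(\omega)(a/n)\,y^a\,dz/z]$. So it is bijective by Proposition \ref{formal}, hence an isomorphism, and
\[
 \mathrm{res}=\Big(\bigoplus_xJ_x\Big)\circ\gamma^{-1}\circ\Xi^{(n)}.
\]
This proves i), and ii) follows from Proposition \ref{loc}. Finite monodromy means $\nu=0$, so iii) is a special case of ii).
\end{proof}

A potentially semistable representation is recovered from its filtered module by Fontaine's functor $V_{\rm pst}$ (\cite{Fon}), so we obtain:

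\begin{Corollary}
Assume that the local monodromies at $\Sigma$ are finite and that $p^{k_0}\mid n$. Let $\mathrm{Fil}^\bullet$ be the Hodge filtration of $H^{j+1}(Y_n)^{\pr}$. There is an isomorphism of $G_K$-representations
\[
 H^{j+1}_{\text{\rm\'et}}(Y_{n,\Kb},\Q_p)^{\pr}\cong V_{\rm pst}\Big(\bigoplus_{x\in\Sigma}\MM_n^{(x)},\ \Xi^{(n)}(\mathrm{Fil}^\bullet)\Big).
\]
\end{Corollary}

{\it Morse functions:} We turn to integrals $\int f^s\omega$, where $f$ need not be proper. Let $X$ be a smooth projective $K$-variety of dimension $d\geqslant1$, and let $U\subset X$ be an affine open subset whose complement is a divisor with simple normal crossings. Let $f\in\OO(U)^\times$ have a zero or a pole along each component of this divisor, and assume that its critical points are non-degenerate. Let $Z$ be the set of critical points and $U_n\to U$ the cover $y^n=f$.

We say that these data have {\it good reduction} if the following conditions hold:
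\begin{enumerate}
\item $p$ is odd, and the orders of $f$ along the boundary are prime to $p$.
\item $X$ has a smooth projective model over $\OO_K$ in which $U$ extends to the affine complement $\mathcal U$ of a relative simple normal crossing divisor.
\item $f\in\OO(\mathcal U)^\times$, and the critical points of its reduction are non-degenerate.
\end{enumerate}
In that case the logarithmic form $df/f$ has invertible residues, so it does not vanish on the boundary. Its zero scheme is then proper and affine, hence finite over $\OO_K$, and it is \'etale by iii).

After a finite extension of $K$, each $c\in Z$ is rational and has a neighbourhood with analytic coordinates such that
\begin{equation}\label{mo}
 f=f(c)\prod_{i=1}^d(1+z_i^2).
\end{equation}
Indeed, by the Morse lemma both $f/f(c)-1$ and $\prod(1+z_i^2)-1$ are sums of squares of coordinates. With good reduction, the lemma applies over $\OO_K[[z_1,\dots,z_d]]$ after an unramified extension. We then choose integral coordinates, valid on the whole residue polydisc of $c$.

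For $\omega\in\Omega^d(U)$ with expansion $\sum_k g_kz^k\,dz$ at $c$, where $dz=dz_1\wedge\dots\wedge dz_d$, put
\begin{equation}\label{xic}
 \Xi_c(\omega)(s)=\sum_{k\in\mathbb N^d}g_{2k}\prod_{i=1}^d(-1)^{k_i}\frac{(1/2)_{k_i}}{(s+3/2)_{k_i}} .
\end{equation}
This is the saddle point expansion of $\int f^s\omega$ at $c$, divided by that of $\int f^s\,dz$. Let $W_c$ be the variety $y^n=f(c)\prod(1+z_i^2)$, $y\neq0$.

\begin{Theorem}\label{morse}
There is a $k_0$ such that, whenever $p^{k_0}\mid n$, the series (\ref{xic}) converge at $s=a/n$ and
\[
 H^d(U_n)^{\pr}\longrightarrow\bigoplus_{c\in Z}H^d(W_c)^{\pr},\qquad
 [y^a\omega]\longmapsto\big(\Xi_c(\omega)(a/n)\,[y^a\,dz]\big)_c
\]
is an isomorphism of Hyodo--Kato structures. In the case of good reduction one can take $k_0=1$.
\end{Theorem}

\begin{proof}
Choose $r<1$ such that (\ref{mo}) holds on a neighbourhood of the closed polydisc $\Delta_c$ of radius $r$, for each $c$. Let $s=a/n$ and assume $|2s|r^2>1$. With good reduction $r$ can be taken arbitrarily close to $1$, so this can be arranged whenever $p\mid n$. The $k$-th term of (\ref{xic}) is bounded by $|g_{2k}|\,|2s|^{-(k_1+\dots+k_d)}$, so the series converges.

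In one variable, the connection $d+s\,d\log(1+z^2)$ satisfies
\[
 (1+z^2)z^k\longmapsto\big(kz^{k-1}+(k+2+2s)z^{k+1}\big)\,dz .
\]
For every radius $\rho$ with $r\leqslant\rho<1$, the second term dominates the first by a factor of at least $|2s|r^2$. As in the case $k>0$ of Lemma \ref{ann}, the space of forms of radius $\rho$ is the topological direct sum of $K\,dz$ and the image. The class of $z^{2k+1}dz$ is zero, and that of $z^{2k}dz$ is $(-1)^k(1/2)_k(s+3/2)_k^{-1}[dz]$.

Take completed tensor products and let $\rho$ decrease to $r$. We find that the top overconvergent cohomology of $\Delta_c$, twisted by $f^s$, is the line spanned by $[dz]$, and that $[\omega]=\Xi_c(\omega)(s)[dz]$.

By (\ref{mo}), the cover $\Delta_{c,n}$ of $\Delta_c$ is a dagger subdomain of both $U_n$ and $W_c$. By the K\"unneth formula, the part of index $a$ in $H^d(W_c)$ has dimension one. So restriction $H^d(W_c)^{\pr}\to H^d(\Delta_{c,n})^{\pr}$ is an isomorphism. The map in the statement is restriction from $U_n$ followed by the inverses of these isomorphisms. Hence it is well defined and a morphism.

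It remains to see that it is bijective. If $k_0$ is large, or if $k_0=1$ and the reduction is good, the product of $s$ with the order of $f$ along a boundary component is never an integer. The cohomology of $U$ twisted by $f^s$ then equals its cohomology with compact supports. As $U$ is affine, it is concentrated in degree $d$, and its dimension is
\[
 (-1)^d\chi(U)=c_d\big(\Omega^1_X(\log(X\smallsetminus U))\big)=\#Z .
\]
So it suffices to prove surjectivity. As $U$ is affine, there are forms $\omega_c$ whose constant term $g_0$ is $1$ at $c$ and $0$ at the other critical points. The matrix $(\Xi_{c'}(\omega_c)(s))$ tends to the identity as $|s|\to\infty$. With good reduction we can take $\omega_c\in\Omega^d(\mathcal U)$, since the critical points are disjoint sections of the affine scheme $\mathcal U$. All the $g_k$ are then integral, and the matrix is congruent to the identity as soon as $|s|>1$.
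\end{proof}

For $w$ in the Weil group of $K(\mu_n)$, the operator $\langle w\rangle$ commutes with $\mu_n$, so it preserves the part of index $a$. Let $\chi_a(w)$ be its eigenvalue on the class of $y^a\,dz$ on the curve $y^n=1+z^2$, $y\neq0$. This curve is a Fermat quotient, of the kind studied in \cite{CM} and \cite{Co}, and it does not depend on $U$ or $f$.

\begin{Corollary}\label{weil}
In the situation of Theorem \ref{morse}, $H^d_{\text{\rm\'et}}(U_{n,\Kb},\Q_p)^{\pr}$ is potentially crystalline. Let $[y^a\omega_i]$ be a basis of the part of index $a$ in $H^d(U_n)$, let $\Xi$ be the matrix $(\Xi_c(\omega_i)(a/n))_{c,i}$, and choose $\eta_c\in\Kb$ with $\eta_c^n=f(c)$. For $w$ in the Weil group of $K(\mu_n)$, the matrix of $\langle w\rangle$ in this basis is
\[
 \chi_a(w)^d\ \Xi^{-1}\,\operatorname{diag}\Big(\big(\eta_c/w(\eta_c)\big)^a\Big)_{c\in Z}\ \Xi .
\]
\end{Corollary}

\begin{proof}
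By the theorem, it suffices to consider $W_c$. Let $W$ be the variety $\tilde y^n=\prod(1+z_i^2)$, $\tilde y\neq0$. It is a finite quotient of the $d$-th power of the curve above. So $N=0$ on $H^d(W)$, and $\langle w\rangle$ acts on $[\tilde y^a\,dz]$ by $\chi_a(w)^d$.

Over $K(\eta_c)$, the substitution $y=\eta_c\tilde y$ identifies $W_c$ with $W$, together with $D$, $\varphi$ and $N$. The Galois action coming from $W$ fixes $[\tilde y^a\,dz]$. The one coming from $W_c$ fixes $[y^a\,dz]$, so it multiplies $[\tilde y^a\,dz]$ by $(\eta_c/w(\eta_c))^a$. The formula follows.
\end{proof}

\begin{Remark}
With good reduction the value $k_0=1$ is independent of $f$, so $f=f_1^{a_1}\cdots f_r^{a_r}$ may vary with $n$. Theorem \ref{morse} then describes the Mellin transform in several variables of \cite{LS} at the points $(a_1/n,\dots,a_r/n)$ for which $p\mid n$ and this $f$ has good reduction.

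We have not evaluated the constants $\gamma_{\alpha,a}$ and $\tau_{\alpha,a}$, which matter only for infinite monodromy. They are invariants of the Legendre family, and we expect $\gamma_{\alpha,a}$ to be given by Taylor coefficients of $p$-adic gamma functions. Irregular connections, which are allowed in \cite{GL}, are not covered either. They would require an analogue of Theorem \ref{hk} for exponentially twisted cohomology.
\end{Remark}

\end{document}
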